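\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\gCopy}{\textsc{Copy}}
\newcommand{\gOr}{\textsc{Or}}
\newcommand{\gAnd}{\textsc{And}}
\newcommand{\gChoice}{\textsc{Choice}}

\title{Hardness of Approximation of Sorting by Transpositions\\ and of Rank Aggregation under Block Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ulam distance counts the single items that must be relocated to turn one ranking into another. We study the distances obtained when one move may relocate a block of consecutive items. With no limit on the block length, this is the \emph{transposition distance}, and computing it is the classical \emph{Sorting by Transpositions} problem. That problem is NP-hard and has a $1.375$-approximation, but whether it admits a polynomial-time approximation scheme has remained open. We prove that it does not unless P = NP: it is NP-hard to approximate within a factor of $1+1/400000$. The same bound holds when a move may carry at most $L$ items, for every $L\ge 20$. Consequently, under all these metrics, the optimal median cost and the optimal center radius are hard to approximate already for two input rankings. The proof is a linear-size reduction from bounded-occurrence MAX-3SAT, with gadgets whose behavior is unaffected by arbitrary moves made elsewhere in the permutation.
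\end{abstract}

\section{Introduction}\label{sec:introduction}

Every method for aggregating rankings starts from a distance between two rankings. A standard way to define one is to fix a set of elementary operations and count how many are needed. Swapping two neighboring items gives the Kendall-tau distance, and relocating a single item gives the \emph{Ulam distance}. Given the distance, the \emph{median} problem asks for a ranking with the smallest total distance to the inputs, and the \emph{center} problem asks for one with the smallest maximum distance.

Items are often displaced in groups. A search engine may demote several consecutive results together, and a single mutation may relocate a whole run of genes. A \emph{block move} removes a block of consecutive items and reinserts it elsewhere, keeping its internal order. Let $d_L(\pi,\sigma)$ be the minimum number of block moves, each carrying at most $L$ items, that transform $\pi$ into $\sigma$. Then $d_1$ is the Ulam distance and $d_\infty$ is the \emph{transposition distance}. Computing $d_\infty$ is known as \emph{Sorting by Transpositions}, one of the basic problems of genome rearrangement.

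For $L=1$, the distance is easy to compute, and so is a median of three rankings~\cite{CDK21}. The median and center problems are NP-hard in general~\cite{FGHK25}, and Habib~\cite{Habib26} showed that the median is NP-hard for four inputs. Azgor, Chakraborty, Cuong, Das, and Nguyen~\cite{ACCDN26} replaced his equality-case analysis by a quantitative one. They ruled out a polynomial-time approximation scheme (PTAS) for both objectives, with a hardness factor of $51/50-\varepsilon$, later raised to $35/34-\varepsilon$~\cite{ACCDHN26}.

For $L=\infty$, even the approximability of the distance between two rankings has been unresolved. Bafna and Pevzner~\cite{BP98} introduced the problem in 1995 and gave a $1.5$-approximation. Elias and Hartman~\cite{EH06} improved the ratio to $1.375$ (see also~\cite{SKRW22}). NP-hardness stayed open for about fifteen years, until Bulteau, Fertin, and Rusu~\cite{BFR12} proved it. Their argument also treats only an equality case: it shows that a natural lower bound is attained exactly when a formula is satisfiable. They asked whether the problem admits a PTAS. To our knowledge, no inapproximability bound has been proved since. In comparison, sorting unsigned permutations by reversals has been known to be APX-hard since 1999~\cite{BK99}, and sorting by interchanges of two arbitrary blocks takes polynomial time~\cite{Christie96}.

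We answer their question negatively, assuming P $\neq$ NP.

\subsection{Our results}

Our main result is an explicit inapproximability bound for Sorting by Transpositions. It also covers the variants of the Ulam distance in which a move carries a bounded number of items.

\begin{theorem}\label{thm:main}
Let $L\ge 20$ or $L=\infty$. Unless P = NP, no polynomial-time algorithm approximates $d_L$ on permutations of $n$ symbols within a factor of $1+1/400000$, or within an additive error of $n/1200000$.
\end{theorem}

Thus Sorting by Transpositions is APX-hard. We have not optimized the constants.

A block move changes only three adjacencies. The permutations that we construct differ in $n$ adjacencies, so their distance is at least $n/3$. The gap persists when this lower bound is attained exactly.

\begin{theorem}\label{thm:perfect}
There is a constant $\varepsilon>0$ such that, given two permutations $\pi,\sigma$ of $n$ symbols, it is NP-hard to distinguish between
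\[
d_{20}(\pi,\sigma)=d_\infty(\pi,\sigma)=n/3
\qquad\text{and}\qquad
d_\infty(\pi,\sigma)\ge(1+\varepsilon)n/3.
\]
\end{theorem}

For rank aggregation, this means that hardness of approximation begins at two inputs.

\begin{theorem}\label{thm:aggregation}
Let $L\ge20$ or $L=\infty$. Unless P = NP, no polynomial-time algorithm approximates the optimal median cost or the optimal center radius under $d_L$ within a factor of $1+1/400000$, even for two input permutations.
\end{theorem}

Theorem~\ref{thm:aggregation} concerns the optimum value, and hence any algorithm that outputs a consensus together with the moves leading to it. Our results do not improve the known bounds for the Ulam metric itself, the case $L=1$.

\subsection{Technical overview}

\paragraph{The framework and the obstacle.}
We use the framework of Bulteau, Fertin, and Rusu~\cite{BFR12}. The symbols are partitioned into $T=n/3$ cyclically ordered triples. A triple can be \emph{fired} when its letters appear in the right cyclic order, and firing it is a block move. Sorting in $T$ moves amounts to firing all triples in some order. From~\cite{BFR12} we also take the idea of sending a signal with a pair of triples, and of simulating a circuit by copy, and, or, and variable gadgets.

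Their analysis follows the exact shape of the permutation throughout the sorting, which is impossible once extra moves are allowed. One extra move can cut gadgets apart and reverse the cyclic order of linearly many triples. A damaged gadget may then pass the damage on to its neighbors. Moreover, their circuit has one global signal that releases all variables, so it suffices to fake that signal.

\paragraph{Gadgets that tolerate extra moves.}
We first show that in any sorting with $T+e$ moves, all but $3e$ triples are \emph{pure}: they are touched by one move only, which fires them. We then use a single local obstruction. If two letters of a pure triple stand in the wrong order at the ends of a contiguous piece of the permutation, and its third letter is not in that piece, then the triple cannot fire until the piece is cut. This holds whatever happens to the rest of the permutation.

We design the gadgets so that their soundness follows from this obstruction alone. Each connection contains a \emph{buffer}, which prevents damage from traveling backwards. The \gAnd{} gate has a separate obstruction for each input, so it stays closed even when the other input delivers arbitrary material. Finally, each variable is released by its own clauses, and there is no global signal. As a result, an impure triple accounts for at most two unsatisfied clauses.

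\paragraph{Paying for unsatisfied clauses.}
Conversely, one extra move lets a gate accept a signal that has not yet been sent. The number of extra moves is therefore within a factor of six of the minimum number of unsatisfied clauses (Lemma~\ref{lem:relation}). All three theorems follow from this relation.

\section{Preliminaries}\label{sec:preliminaries}

\noindent\textbf{Notations.} We write a permutation of an alphabet $\Sigma$ as a word. A \emph{factor} of a word is a contiguous subword. Bijections are composed from right to left, and $(x\,y\,z)$ denotes the $3$-cycle $x\mapsto y\mapsto z\mapsto x$.

\paragraph{Block moves.}
A block move exchanges two adjacent nonempty blocks. It is allowed in $d_L$ if at least one of the two blocks has at most $L$ symbols. The inverse of an allowed move is allowed, so $d_L$ is a metric, and $d_\infty\le d_L\le d_{20}$ for $L\ge20$.

Given a permutation $\pi$, put a new symbol $\star$ in front of it and read the result as a cyclic word. Let $s_\pi$ map each symbol to its successor in this cyclic word. Clearly $s_\pi$ determines $\pi$. The following description of moves is standard (see, e.g.,~\cite{MD00,SKRW22}).

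\begin{lemma}\label{lem:move}
The block moves available at $\pi$ correspond to the $3$-cycles $(x\,y\,z)$ on $\Sigma\cup\{\star\}$ for which $x,y,z$ appear in this cyclic order. The move replaces $s_\pi$ by $s_\pi\circ(x\,y\,z)$.
\end{lemma}

\begin{proof}
After rotating the names $x,y,z$, write $\star\pi=\alpha x\beta y\gamma z\delta$. Exchanging the blocks $\beta y$ and $\gamma z$ gives $\alpha x\gamma z\beta y\delta$, and every block move has this form. The new successors of $x,y,z$ are the old successors of $y,z,x$, respectively. All other successors are unchanged.
\end{proof}

We identify a move with its $3$-cycle and say that it \emph{cuts} $x$, $y$, and $z$.

\paragraph{Median, center, and approximation.}
For inputs $\pi_1,\ldots,\pi_m$, the optimal median cost under $d_L$ is $\min_\tau\sum_i d_L(\tau,\pi_i)$, and the optimal center radius is $\min_\tau\max_i d_L(\tau,\pi_i)$. An algorithm approximates a quantity $D$ within a factor $c$ if it returns a number in $[D,cD]$. It does so within additive error $a$ if it returns a number in $[D,D+a]$.

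\paragraph{Bounded-occurrence MAX-3SAT.}
All our formulas are in conjunctive normal form with exactly three literals per clause. Let $\unsat(\varphi)$ be the minimum, over all assignments, of the number of unsatisfied clauses of $\varphi$. We use two known results.

\begin{theorem}[\cite{BKS03}]\label{thm:bks}
For every $0<\delta<1/2$, given a formula $\varphi$ with $1016t$ clauses in which every literal occurs exactly twice, it is NP-hard to distinguish $\unsat(\varphi)\le\delta t$ from $\unsat(\varphi)\ge(1-\delta)t$.
\end{theorem}

\begin{theorem}[\cite{Feige98}]\label{thm:feige}
There is a constant $\delta>0$ such that, given a formula $\varphi$ with $M$ clauses in which every variable occurs exactly five times, it is NP-hard to distinguish $\unsat(\varphi)=0$ from $\unsat(\varphi)\ge\delta M$.
\end{theorem}

\section{Hardness of Approximation for Block-Move Distances}\label{sec:distance}

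In this section we prove Theorems~\ref{thm:main} and~\ref{thm:perfect}. The reduction is built from \emph{gates}, which perform logical operations, and \emph{channels}, which connect them. We analyze these twice: along one particular sequence of moves for the upper bound, and along an arbitrary sequence for the lower bound.

\subsection{A key component: pure triples and blocking factors}\label{sec:pure}

Let $\pi$ be a permutation of $\Sigma$, and let $\Sigma$ be partitioned into $T$ cyclically ordered \emph{triples} $(x,y,z)$. Let $\rho$ be the product of the $T$ corresponding disjoint $3$-cycles; it fixes $\star$. A \emph{sorting sequence} is a sequence of block moves $g_1,\ldots,g_k$, starting at $\pi$, with $g_1g_2\cdots g_k=\rho$.

Suppose that a sorting sequence exists. By Lemma~\ref{lem:move}, it ends at a permutation $\sigma$ with $s_\sigma=s_\pi\rho$, and the sorting sequences are then exactly the sequences of block moves from $\pi$ to $\sigma$.

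Fix a sorting sequence. A triple $(x,y,z)$ is \emph{pure} if exactly one move cuts any of its letters and this move is $(x\,y\,z)$. We say that this move \emph{fires} the triple.

\begin{lemma}\label{lem:pure}
A sorting sequence with $k$ moves has at most $3(k-T)$ impure triples.
\end{lemma}

\begin{proof}
Consider the hypergraph on $\Sigma\cup\{\star\}$ with one edge for each move, consisting of the three symbols it cuts. Every connected component is invariant under all moves, and hence under $\rho$. It is therefore a union of triples, possibly together with $\star$.

Take a component with $c\ge1$ triples and $e$ edges. Connectivity gives $3c\le 2e+1$. If $c=e=1$, then the only move of the component agrees with $\rho$ on the triple, so the triple is pure. In every other case $e\ge4c/3$. Indeed, $e\ge2$ if $c=1$, and $e\ge3$ if $c=2$, and $e\ge(3c-1)/2\ge4c/3$ if $c\ge3$. Summing over components, $k\ge T+I/3$, where $I$ is the number of impure triples.
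\end{proof}

At any time, the \emph{reduced word} is the current cyclic word with the letters of all fired pure triples erased. Erased letters are never cut again. Firing a triple acts on the reduced word by
\begin{equation}\label{eq:fire}
\alpha\,x\,\beta\,y\,\gamma\,z\,\delta\ \longmapsto\ \alpha\,\gamma\,\beta\,\delta .
\end{equation}
We often use the following special case:
\begin{equation}\label{eq:carry}
\text{if $x\,m\,y$ is a factor, firing $(x,y,z)$ removes it and puts $m$ in the place of $z$.}
\end{equation}
Here $m\ne z$, so $x,y,z$ are automatically in the right cyclic order.

A factor of the reduced word \emph{blocks} the triple $(x,y,z)$ if it starts at one letter of the triple, ends at the cyclically preceding letter, and avoids the third. So it has the form $y\cdots x$, or $z\cdots y$, or $x\cdots z$.

\begin{lemma}\label{lem:block}
A factor of the reduced word remains a factor under every move that cuts none of its letters. A pure triple cannot fire while some factor blocks it.
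\end{lemma}

\begin{proof}
In the actual cyclic word, the factor spans only its own letters and erased letters. A move that cuts none of these changes none of their successors, which proves the first claim. If, say, $y\cdots x$ is a factor that avoids $z$, then the three letters appear in the cyclic order $y,x,z$. By Lemma~\ref{lem:move}, the move $(x\,y\,z)$ is not available. The other two cases are rotations of this one.
\end{proof}

\subsection{The reduction}\label{sec:reduction}

Let $\varphi$ be a formula with $N$ variables and $M$ clauses, in which each variable occurs at least once and at most five times.

\paragraph{Channels.}
A channel $A$ leads from a \emph{source} gate to a \emph{target} gate. It has fifteen letters of its own, which form five triples:
\[
\begin{array}{ccccc}
\text{sender}&\text{inner lock}&\text{switch}&\text{courier}&\text{lock}\\[2pt]
(\ell,r,h)&(p,m,q)&(S_1,S_2,S_3)&(\ell',r',A_2)&(A_1,m',A_3).
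\end{array}
\]
We write $\ell_A,m_A,r_A$, and so on, when the channel needs to be specified. The letters $\ell,m,r$ lie in the source gate, and $A_1,A_2,A_3$ lie in the target gate. The remaining nine letters form the \emph{buffer}
\begin{equation}\label{eq:buffer}
p\;S_2\;h\;S_1\;r'\;q\;\ell'\;m'\;S_3 .
\end{equation}

\paragraph{Gates.}
There are four kinds of gates. In the list below, input channels come before the semicolon and output channels after it.
\begin{align*}
\gCopy(A;O_1,\ldots,O_t)&:\quad A_1\;m_{O_1}r_{O_1}\cdots m_{O_t}r_{O_t}\;A_2\;\ell_{O_t}\cdots\ell_{O_1}\;A_3\\
\gOr(A,B;O)&:\quad A_1\,B_1\,X_2\,A_2\,B_2\,X_1\,r_O\,A_3\,B_3\,\ell_O\,m_O\,X_3\\
\gAnd(A,B;O)&:\quad X_1\,A_2\,X_3\,B_1\,A_1\,B_2\,A_3\,m_O\,r_O\,X_2\,\ell_O\,B_3\\
\gChoice(A;P,Q)&:\quad U_1\,m_P\,r_P\,V_1\,m_Q\,r_Q\,A_2\,U_2\,V_2\,A_1\,\ell_P\,U_3\,\ell_Q\,V_3\,A_3
\end{align*}
Here $0\le t\le5$. The triples $X=(X_1,X_2,X_3)$, $U=(U_1,U_2,U_3)$, and $V=(V_1,V_2,V_3)$ are \emph{local triples}, made of new letters for each gate.

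\paragraph{Wiring and the input permutation.}
The gates are connected as follows.
\begin{itemize}
\item Each variable $x$ has a \gChoice{} gate, whose two outputs represent the literals $x$ and $\neg x$. Each output enters a \gCopy{} gate that has one output for each occurrence of that literal.
\item Each clause has two \gOr{} gates. The first receives the channels of the first two literals of the clause. The second receives the output of the first and the channel of the third literal. Its output enters a \gCopy{} gate with three outputs, one returning to the variable of each literal.
\item A variable with $j$ occurrences has a chain of $j-1$ \gAnd{} gates that combines its $j$ returning channels. The result is the input of its \gChoice{} gate. If $j=1$, the returning channel itself is that input.
\end{itemize}
Let $\pi$ be the concatenation of all gates and all buffers, in any order.

Counting channels by their source, there are $2N+3M+2M+3M+(3M-N)=11M+N$ of them. There are $2N+2M+(3M-N)=5M+N$ local triples. Hence the number of triples and the length of $\pi$ are
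\begin{equation}\label{eq:size}
T=5(11M+N)+(5M+N)=60M+6N,\qquad n=3T.
\end{equation}

\subsection{From assignments to sorting sequences}\label{sec:upper}

We first describe three operations on a channel $A$. In this subsection we erase the letters of a triple as soon as we fire it.

\paragraph{Sending.}
Suppose that the source gate contains the factor $\ell\,m\,r$. Fire the sender. By~\eqref{eq:carry}, this removes $\ell\,m\,r$ from the gate and replaces $h$ by $m$. Next fire the inner lock and then the switch. By~\eqref{eq:fire}, the buffer changes as follows:
\[
p\,S_2\,m\,S_1\,r'\,q\,\ell'\,m'\,S_3
\ \longmapsto\ S_1\,r'\,S_2\,\ell'\,m'\,S_3
\ \longmapsto\ \ell'\,m'\,r'.
\]
Finally fire the courier, which replaces $A_2$ by $m'$ in the target gate. For convenience, we continue to write $A_2$ for the letter in this place.

Just before the courier fires, the actual word, with nothing erased, contains the factor
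\begin{equation}\label{eq:actual}
\ell'\,m'\,S_3\,r'.
\end{equation}
Indeed, $\ell'$ and $m'$ have not been cut, and the switch gave $S_3$ the former successor $r'$ of $S_1$. So the courier carries exactly three symbols.

\paragraph{Accepting.}
Suppose that $A$ has been sent and that $A_1,A_2,A_3$ appear in this cyclic order. Fire the lock. This acts on the target gate by~\eqref{eq:fire}, as if $(A_1,A_2,A_3)$ were a triple.

\paragraph{Accepting early.}
Suppose that $A_1,A_2,A_3$ appear in this cyclic order but $A$ has not been sent. Make the move $(A_1\,A_2\,A_3)$ and erase these three letters from our bookkeeping. The effect on the target gate is the same as that of accepting $A$.

When $A$ is sent later, proceed as before up to~\eqref{eq:actual}. Then, in place of the courier and the lock, make the moves $(\ell'\,m'\,A_2)$ and $(\ell'\,r'\,A_1)$ and erase $\ell',m',r'$. Both moves are available by~\eqref{eq:actual}: the first carries $m'$ to just after $A_2$, and the second carries $S_3\,r'$ to just after $A_1$. They do not change the order of the letters that remain. Evaluating both sides on the six letters involved shows that
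\begin{equation}\label{eq:early}
(A_1\,A_2\,A_3)\,(\ell'\,m'\,A_2)\,(\ell'\,r'\,A_1)=(\ell'\,r'\,A_2)\,(A_1\,m'\,A_3).
\end{equation}
No other move cuts these six letters. Accepting early therefore costs one extra move and does not change the product of all moves.

\begin{lemma}\label{lem:run}
Each gate can be processed in the following way, after which none of its letters remain.
\begin{enumerate}[label=(\alph*)]
\item A \gCopy{} gate accepts its input and then sends all its outputs.
\item An \gOr{} gate accepts either input, sends its output, and later accepts the other input.
\item An \gAnd{} gate accepts both inputs and then sends its output.
\item A \gChoice{} gate sends either output, later accepts its input, and then sends the other output.
\end{enumerate}
\end{lemma}

\begin{proof}
An arrow labeled by a local triple fires it. An arrow labeled by an input channel accepts it. Each such step is an instance of~\eqref{eq:fire}.

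(a) Accepting $A$ gives $\ell_{O_t}\cdots\ell_{O_1}\,m_{O_1}r_{O_1}\cdots m_{O_t}r_{O_t}$. Now $O_1,\ldots,O_t$ can be sent in this order.

(b) Dropping the subscript $O$, the two possibilities are
\begin{align*}
\gOr&\xrightarrow{A} B_2\,X_1\,r\,B_1\,X_2\,B_3\,\ell\,m\,X_3\xrightarrow{X} B_2\,B_3\,\ell\,m\,r\,B_1,\\
\gOr&\xrightarrow{B} A_1\,X_1\,r\,A_3\,X_2\,A_2\,\ell\,m\,X_3\xrightarrow{X} A_1\,A_2\,\ell\,m\,r\,A_3.
\end{align*}
In both cases $O$ can be sent, and the letters of the other input are left in the right cyclic order.

(c) We have
\[
\gAnd\xrightarrow{B}X_1\,A_2\,X_3\,A_3\,m\,r\,X_2\,\ell\,A_1\xrightarrow{A}X_1\,m\,r\,X_2\,\ell\,X_3\xrightarrow{X}\ell\,m\,r.
\]

(d) Firing $U$ or $V$ first gives, respectively,
\begin{align}
&V_2\,A_1\,[\ell_P\,m_P\,r_P]\,V_1\,m_Q\,r_Q\,A_2\,\ell_Q\,V_3\,A_3,\label{eq:afterU}\\
&U_1\,m_P\,r_P\,A_1\,\ell_P\,U_3\,[\ell_Q\,m_Q\,r_Q]\,A_2\,U_2\,A_3.\label{eq:afterV}
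\end{align}
Send the output in brackets, which removes the bracketed factor. The two cases continue as
\begin{align*}
&\xrightarrow{A}V_2\,\ell_Q\,V_3\,V_1\,m_Q\,r_Q\xrightarrow{V}\ell_Q\,m_Q\,r_Q,\\
&\xrightarrow{A}U_1\,m_P\,r_P\,U_2\,\ell_P\,U_3\xrightarrow{U}\ell_P\,m_P\,r_P.
\end{align*}
The other output can now be sent.
\end{proof}

\begin{lemma}\label{lem:upper}
There is a sorting sequence with $T+\unsat(\varphi)$ moves, each carrying at most $20$ symbols.
\end{lemma}

\begin{proof}
Fix an optimal assignment, and process the gates according to Lemma~\ref{lem:run} in five stages.
\begin{enumerate}
\item Every \gChoice{} gate sends the output of its true literal. The \gCopy{} gate of that literal accepts it and sends all its outputs.
\item In every clause, if an input of the first \gOr{} gate has been sent, that gate accepts one such input and sends its output. The second \gOr{} gate then accepts an input that has been sent. If there is none, the clause is unsatisfied, and the gate accepts one input early. In either case it sends its output, and the \gCopy{} gate of the clause is processed.
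\item All returning channels have now been sent, so every chain of \gAnd{} gates can be processed.
\item Every \gChoice{} gate accepts its input and sends its remaining output. The \gCopy{} gates of the false literals are processed.
\item In every clause, the first \gOr{} gate is finished, and then the second.
\end{enumerate}
Every triple is fired exactly once, except for the courier and lock of each channel that was accepted early. By~\eqref{eq:early}, the product of all moves is $\rho$. There is one early acceptance per unsatisfied clause, so there are $T+\unsat(\varphi)$ moves.

To bound the block lengths, divide the actual word into contiguous \emph{zones}, initially one for each gate and each buffer. A block that is inserted just after a symbol joins the zone of that symbol. A gate receives three symbols per input, by~\eqref{eq:actual}, whether or not the input is accepted early. Its zone therefore never has more than $21$ symbols, the maximum being that of a \gCopy{} gate with five outputs. A sender carries part of such a zone, not including $\ell$, so it carries at most $20$ symbols. A buffer zone thus never has more than $29$ symbols. Couriers and their replacements carry at most three symbols. Every other move exchanges two blocks inside one zone, and the shorter of these has at most $14$ symbols.
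\end{proof}

In particular, for every formula $\varphi$ there is a permutation $\sigma$ with $s_\sigma=s_\pi\rho$. It can be computed in polynomial time by following $s_\pi\rho$ from $\star$. The reduction outputs the pair $(\pi,\sigma)$.

\subsection{Gadgets under arbitrary moves}\label{sec:timing}

Now fix an arbitrary sorting sequence. A channel is \emph{pure} if its five triples are pure. A pure channel \emph{departs} when its sender fires and \emph{arrives} when its courier fires. We make no assumption about what these two moves carry, or about the behavior of other gadgets.

\begin{lemma}\label{lem:channel}
A pure channel departs before it arrives, and before its inner lock fires.
\end{lemma}

\begin{proof}
By~\eqref{eq:buffer}, the initial word contains the factor $p\,S_2\,h\,S_1\,r'\,q\,\ell'$. Its letters belong to the sender, the inner lock, the switch, and the courier. By Lemma~\ref{lem:block}, it remains a factor until the first of these four triples fires. Up to that time, $p\cdots q$ blocks the inner lock, $S_2\,h\,S_1$ blocks the switch, and $r'\,q\,\ell'$ blocks the courier. So the sender is the first of the four to fire.
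\end{proof}

The factor used in this proof avoids $m'$. Whatever the target gate does with the lock therefore cannot affect the source gate. This is the purpose of the buffer.

\begin{lemma}\label{lem:gate}
Consider a gate whose local triples, input channels, and output channels are all pure.
\begin{enumerate}[label=(\alph*)]
\item For a \gCopy{} gate, every output departs after the input arrives.
\item For an \gOr{} gate, the output departs after at least one input arrives.
\item For an \gAnd{} gate, the output departs after both inputs arrive.
\item For a \gChoice{} gate, at most one output departs before the input arrives.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a factor of the reduced word that consists of letters of the gate, and that contains $r_O$ whenever it contains $m_O$. Consider the next move that cuts a letter of $W$. By Lemma~\ref{lem:block}, $W$ is still a factor just before this move, and the move fires a triple that no factor of $W$ blocks. It does not fire the inner lock of an output $O$, because by Lemma~\ref{lem:channel} the departure of $O$ would have cut $r_O$ earlier. So the move is an arrival, a departure, the firing of the lock of an input, or the firing of a local triple.

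Since $W$ contains neither $m'_A$ nor $h_O$, any factor $A_1\cdots A_3$ of $W$ blocks the lock of $A$, and any factor $r_O\cdots\ell_O$ of $W$ blocks the departure of $O$.

(a), (b) Let $W$ be the whole gate. The lock of every input and the departure of every output are blocked. In an \gOr{} gate, $X_2\,A_2\,B_2\,X_1$ blocks $X$. So the first move that cuts $W$ is an arrival. Every departure cuts $W$ and hence comes later.

(c) The factor $r_O\,X_2\,\ell_O$ shows that $O$ departs after $X$ fires. The factor $X_1\,A_2\,X_3$ blocks $X$, so $X$ fires after $A$ arrives. Now take
\[
W=X_3\,B_1\,A_1\,B_2\,A_3\,m_O\,r_O\,X_2\,\ell_O\,B_3 .
\]
It does not contain $A_2$, so the arrival of $A$ does not cut it. The locks of $A$ and $B$ and the departure of $O$ are blocked, and $X_3\cdots X_2$ blocks $X$. So the first move that cuts $W$ is the arrival of $B$, and $O$ departs later.

(d) We follow the gate up to the arrival of $A$. In the initial word, the lock of $A$ and both departures are blocked. So the gate can change only by the firing of $U$ or $V$, after which it is the factor~\eqref{eq:afterU} or~\eqref{eq:afterV}, respectively.

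In~\eqref{eq:afterU}, the lock of $A$ and the departure of $Q$ are blocked, and $V_1\cdots V_3$ blocks $V$. The only possible change is the departure of $P$. By~\eqref{eq:carry}, it removes the bracketed letters and leaves the rest of the gate as a factor. In this factor the same three triples are still blocked. Hence $Q$ does not depart before $A$ arrives.

In~\eqref{eq:afterV}, the lock of $A$ and the departure of $P$ are blocked, and $U_1\cdots U_3$ blocks $U$. The only possible change is the departure of $Q$, which again removes just the bracketed letters and leaves these three triples blocked. Hence $P$ does not depart before $A$ arrives.
\end{proof}

\subsection{From sorting sequences to assignments}\label{sec:lower}

\begin{lemma}\label{lem:lower}
If there is a sorting sequence with $k$ moves, then $\unsat(\varphi)\le6(k-T)$.
\end{lemma}

\begin{proof}
We give every triple one owner. A variable owns the local triples of its gates and the triples of all channels attached to its gates. No channel is attached to gates of two different variables. A clause owns the local triples of its gates and the triples of the two channels that join its gates to each other. Call a variable or a clause \emph{damaged} if it owns an impure triple. By Lemma~\ref{lem:pure}, at most $3(k-T)$ variables and clauses are damaged in total.

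Define an assignment as follows. For an undamaged variable, make true the literal whose output departs first from the \gChoice{} gate. A damaged variable has at most five occurrences, so we can give it a value that makes at most two of them false.

Let $C$ be an undamaged clause whose variables are all undamaged. We claim that $C$ is satisfied. Lemma~\ref{lem:gate} applies to all gates of $C$ and of its variables, and Lemma~\ref{lem:channel} applies to all channels attached to these gates. Let $\theta$ be the time at which the output of the second \gOr{} gate of $C$ departs.

By part~(b), applied once or twice, the channel of some literal $\lambda$ of $C$ arrives before $\theta$. Let $x$ be the variable of $\lambda$. By part~(a), the output for $\lambda$ departs from the \gChoice{} gate of $x$ before $\theta$. On the other hand, the channel returning from $C$ to $x$ departs after $\theta$, again by part~(a). Applying part~(c) along the chain of \gAnd{} gates shows that the input of the \gChoice{} gate of $x$ arrives after $\theta$.

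Thus the output for $\lambda$ departs before that input arrives. By part~(d), it is the first of the two outputs to depart. So $\lambda$ is true, which proves the claim.

Every unsatisfied clause is therefore damaged or contains a false occurrence of a damaged variable. There are at most $2\cdot3(k-T)$ such clauses.
\end{proof}

\subsection{Optimum value and hardness proofs}

Lemmas~\ref{lem:upper} and~\ref{lem:lower} and equation~\eqref{eq:size} give the following relation between the distance and the formula.

\begin{lemma}\label{lem:relation}
Let $\varphi$ have $N$ variables and $M$ clauses, with every variable occurring between one and five times. Put $T=60M+6N$. The reduction produces, in polynomial time, permutations $\pi,\sigma$ of $n=3T$ symbols such that
\[
T+\frac{\unsat(\varphi)}6\ \le\ d_\infty(\pi,\sigma)\ \le\ d_{20}(\pi,\sigma)\ \le\ T+\unsat(\varphi).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
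Apply Lemma~\ref{lem:relation} to the formulas of Theorem~\ref{thm:bks}. Here $M=1016t$ and $N=3M/4=762t$, so $T=65532t$ and $n=196596t$. Since $d_\infty\le d_L\le d_{20}$, it is NP-hard to distinguish
\begin{equation}\label{eq:gap}
d_L(\pi,\sigma)\le(65532+\delta)\,t
\qquad\text{from}\qquad
d_L(\pi,\sigma)\ge\Bigl(65532+\frac{1-\delta}6\Bigr)t.
\end{equation}
As $\delta\to0$, the ratio of the two thresholds tends to $1+1/393192$, and their difference tends to $t/6=n/1179576$. For a small enough constant $\delta$, an algorithm with either guarantee in the theorem would tell the two cases apart.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perfect}]
Apply Lemma~\ref{lem:relation} to the formulas of Theorem~\ref{thm:feige}. Here $M=5N/3$, so $T=106N$. If $\varphi$ is satisfiable, both distances equal $T=n/3$. If $\unsat(\varphi)\ge\delta M$, then
\[
d_\infty(\pi,\sigma)\ge T+\frac{5\delta N}{18}=\Bigl(1+\frac{5\delta}{1908}\Bigr)\frac n3.\qedhere
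\]
\end{proof}

\section{Hardness of Approximation for Median and Center}\label{sec:aggregation}

For two inputs, both aggregation objectives are determined by the distance between them.

\begin{lemma}\label{lem:two}
Let $D=d_L(\pi,\sigma)$. For the inputs $\pi$ and $\sigma$, the optimal median cost is $D$ and the optimal center radius is $\lceil D/2\rceil$.
\end{lemma}

\begin{proof}
Every $\tau$ satisfies $d_L(\tau,\pi)+d_L(\tau,\sigma)\ge D$, which gives both lower bounds. The permutation reached after $\lfloor D/2\rfloor$ moves of a shortest sequence from $\pi$ to $\sigma$ attains both.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:aggregation}]
For the median, the claim follows from Lemma~\ref{lem:two} and Theorem~\ref{thm:main}. For the center, both thresholds in~\eqref{eq:gap} are halved, and the smaller one then increases by at most $1/2$. When $\delta$ is small and $t$ exceeds a constant, their ratio is still greater than $1+1/400000$. Formulas with smaller $t$ can be solved by exhaustive search.
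\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that Sorting by Transpositions has no PTAS unless P = NP, and that the same is true when moves are limited to blocks of at most twenty items. The proof shows that almost all triples are pure in a near-optimal sorting, and that the order in which pure triples fire is constrained by local obstructions that distant moves cannot remove.

The gap between our constant and the $1.375$-approximation is large, and determining the true threshold remains open. It would also be interesting to settle the range $2\le L<20$. In particular, we do not know whether the Ulam distance is the only member of the family that can be computed in polynomial time.

\end{document}
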